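\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\Rb}{\mathsf R}
\newcommand{\sm}{\mathsf m}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Fuk}{Fuk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\relint}{relint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
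\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\title[Conic bundles with singular mirrors]{Homological Mirror Symmetry for Conic Bundles with Singular Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Sun and Zhou proved a microlocal mirror theorem for $\cX^\circ=K_S\setminus w^{-1}(-1)$, where $S$ is a smooth toric Fano orbifold. We treat singular $S$. For every quasi-projective Gorenstein toric stack $S$, Fano or not, we show that $\Coh(\cX^\circ)$ is the wrapped Fukaya category of an explicit Weinstein domain in a conic bundle $\{uv=f(z)-R\}$. For Fano $S$ and arbitrary positive coefficients, this domain completes to the whole conic bundle exactly when the two have the same Euler characteristic. If $S$ is not a local complete intersection, then no smooth affine variety is mirror to $\cX^\circ$. As a consequence, the lattice polytopes with rational linear precision are exactly the Nakajima polytopes.
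\end{abstract}

\maketitle

\section{Introduction}

The triangle with vertices $(\pm1,1)$ and $(0,-1)$ defines two toric Fano surfaces: the orbifold $\bP(1,1,2)$ and its coarse space, the quadric cone $S_0$. It also defines the conic bundles
\[
\cY_a=\{uv=z_2(z_1^{-1}+a+z_1)+z_2^{-1}-R\}\subset\C^2\times(\C^*)^2,\qquad R\gg0 .
\]
For a Gorenstein toric $S$, let $w:K_S\to\C$ be the pairing with the anticanonical section defining the toric boundary. Put $\cX^\circ=K_S^\circ=K_S\setminus w^{-1}(-1)$. A special case of our results is
\begin{equation}\label{eq:intro}
\Coh(K_{\bP(1,1,2)}^\circ)\simeq\Fuk(\cY_0),\qquad \Coh(K_{S_0}^\circ)\simeq\Fuk(\cY_2).
\end{equation}
Both conic bundles are smooth. The singularity of $S_0$ is seen on the A-side as a degeneracy at infinity, the double root of $z_1^{-1}+2+z_1$.

For smooth $S$, the SYZ mirror pair is due to Abouzaid--Auroux--Katzarkov \cite{AAK}. Seidel \cite{Se} and Chan--Pomerleano--Ueda \cite{CPU} proved categorical statements for threefolds. The closest earlier result is the main theorem of Fang--Sun--Zhou \cite{FSZ}. For a compact smooth toric Fano orbifold and generic coefficients, it identifies $\Coh(\cX^\circ)$ with wrapped microlocal sheaves on a Weinstein thickening of a topological skeleton of the conic bundle. The proof compares two pushouts, as in Gammage--Le \cite{GL}. Hu--Shende \cite{HS} use related gluings for cluster varieties.

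We allow $S$ to be singular, and we do not assume that the coefficients are generic. This raises two questions.
\begin{enumerate}
\item The skeleton computations of \cite{GS,Zh} need a simplicial fan and a non-degenerate polynomial. Which part of the conic bundle is mirror to $\cX^\circ$ in general?
\item Can one always specialize the coefficients, as in \eqref{eq:intro}, so that this part is the whole affine variety?
\end{enumerate}

Let $S$ be a quasi-projective Gorenstein toric stack of dimension $n$, with fan $\Sigma$ in $N_\R$ and lattices $N_\sigma\subset N$ (Definition~\ref{def:stack}). Choose a finite set $A\subset|\Sigma|\cap N\setminus0$ such that $A\cap\sigma$ generates the group $N_\sigma$ for each $\sigma\in\Sigma$. The union of the Hilbert bases is such a set. Choose a positive strictly convex support function $\psi$ and any numbers $a_m>0$, and put
\[
f_t=\sum_{m\in A}a_me^{-t\psi(m)}z^m,\qquad \varphi_t=\sum_{m\in\bar A}a_me^{-t\psi(m)}|z^m| .
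\]
Here $\bar A=A$ if $S$ is proper. In general $\bar A\supset A$ is specified in Section~\ref{sec:limit}.

\begin{theorem}\label{thm:main}
There is $c_0<1$ such that, for each $c\in[c_0,1)$ and all sufficiently large $t$,
\[
U=\bigl\{uv=f_t(z)-c,\ \ \varphi_t(z)\le1,\ \ \bigl||u|^2-|v|^2\bigr|\le1\bigr\}
\]
is a Weinstein domain with corners for the K\"ahler potential $\varphi_t+\frac\varepsilon4(|u|^2+|v|^2)$, $0<\varepsilon\ll1$, and
\[
\Coh(\cX^\circ)\simeq\Fuk(U).
\]
\end{theorem}

Let $h:|\Sigma|\to\R$ be the support function of the toric boundary. Call $S$ \emph{Fano} if $P=\{h\le1\}$ is an $n$-dimensional convex polytope and $\Sigma$ consists of the cones over its faces not containing $0$. This includes the usual compact case. It also includes every affine $S$ with no torus factor. If $A\subset\{h=1\}$ and $\psi=h$, then $U$ is a domain in the Hori--Vafa conic bundle of $f=\sum a_mz^m$. Put
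\[
Df=\sum_{m\in A}a_mz^m\,m:(\C^*)^n\to N_\C,\qquad e(S)=\sum_{\dim\sigma=n}[N:N_\sigma].
\]

\begin{theorem}\label{thm:whole}
Let $S$ be Fano, let $A\subset\{h=1\}$, and let the $a_m>0$ be arbitrary. Let $\cY=\{uv=f-R\}$ for generic $R$. Then $\deg Df\ge e(S)$, and the following are equivalent:
\begin{enumerate}
\item $\deg Df=e(S)$;
\item $\chi(U)=\chi(\cY)$;
\item the completion of $U$ is Liouville deformation equivalent to the affine variety $\cY$.
\end{enumerate}
When they hold, $\Coh(\cX^\circ)\simeq\Fuk(\cY)$.
\end{theorem}

For a smooth Fano orbifold, with $A$ the set of ray generators, Kouchnirenko's bound gives $\deg Df\le n!\operatorname{vol}(P)=e(S)$. So in that case we obtain the statement about $\Fuk(\cY)$ expected in \cite{FSZ}. For singular $S$, the answer to the second question is no, and the obstruction is local on $S$. We write lci for local complete intersection.

\begin{theorem}\label{thm:lci}
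If $\Coh(\cX^\circ)$ embeds fully faithfully in the wrapped Fukaya category of some smooth complex affine variety, then $S$ is lci.

Conversely, let $S$ be an lci toric variety that is either affine with no torus factor, or compact Fano with isolated singularities. Then $\Coh(\cX^\circ)\simeq\Fuk(\{uv=f-R\})$ for an explicit Laurent polynomial $f$ and generic $R$.
\end{theorem}

Together these theorems have a consequence outside symplectic geometry. A full-dimensional lattice polytope $Q$ has \emph{rational linear precision} if it is the Newton polytope of some $g$ with positive coefficients for which $z\mapsto(z_i\partial_i\log g)_i$ is birational \cite{GaS}. Such $g$ are the toric statistical models of maximum likelihood degree one. The polygons with this property were classified in \cite{BRS}, and families in higher dimension were constructed in \cite{DDPS}. A \emph{Nakajima polytope} is one obtained from a point, up to lattice isomorphism, by repeating the operation
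\begin{equation}\label{eq:nak}
Q\longmapsto\{(q,s):q\in Q,\ 0\le s\le\ell(q)\},
\end{equation}
where $\ell\neq0$ is an integral affine function that is nonnegative on $Q$.

\begin{cor}\label{cor:ml}
A lattice polytope has rational linear precision if and only if it is a Nakajima polytope.
\end{cor}

\begin{rem}
For a compact lci Fano variety with non-isolated singularities, condition (1) of Theorem~\ref{thm:whole} can fail for every $f$ (Example~\ref{ex:gap}). We do not know whether $\cX^\circ$ then has some other affine mirror. We also do not claim that the core of $U$ is the piecewise linear skeleton. The proof compares neighborhoods of Legendrians and does not compute a core.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:notions} collects the results we quote. Section~\ref{sec:A} decomposes $U$ and compares the resulting stop with the FLTZ Legendrian. Section~\ref{sec:B} treats the B-side. Theorems~\ref{thm:main} and~\ref{thm:whole} are proved in Section~\ref{sec:eq}. Section~\ref{sec:growth} proves Theorem~\ref{thm:lci} and Corollary~\ref{cor:ml}, and ends with examples.

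\section{Categorical notions}\label{sec:notions}

All categories are $\C$-linear, stable and idempotent complete. For a Liouville manifold $W$ and a closed set $K\subset\partial_\infty W$, we write $\Fuk(W,K)$ for perfect modules over the partially wrapped Fukaya category of \cite{GPS2}. An inclusion $K\supset K'$ gives a stop removal functor $\Fuk(W,K)\to\Fuk(W,K')$.

\begin{prop}[\cite{GPS1,GPS2}]\label{prop:gps}
Let $W$ be a Liouville manifold and $F\subset\partial_\infty W$ a Liouville hypersurface, both Weinstein up to deformation.
\begin{enumerate}
\item $\Fuk(W,F)$ is invariant under deformation of the pair. It agrees with the category stopped at the core of $F$, and with the category of the associated sector $W_F$. The collar of $W_F$ gives a functor $j_F:\Fuk(F)\to\Fuk(W,F)$.
\item For Weinstein sectors the K\"unneth functor is an equivalence, compatible with inclusions of sectors. Gluing two Weinstein sectors along their common boundary gives a pushout of categories.
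\item Let $F^+$ be a small positive pushoff of $F$. Let
\[
q_+,q_-:\Fuk(W,F\sqcup F^+)\to\Fuk(W,F)
\]
remove $F^+$ and $F$ respectively. The collar of $F^+$ identifies $\Fuk(F)$ with $\ker q_+$, and $q_-$ restricts on this kernel to $j_F$. There are adjunctions $q_-\dashv e\dashv q_+$, where $e$ is induced by the inclusion of $W_F$.
\end{enumerate}
\end{prop}

Part (3) is the doubling construction of \cite{GPS2}; see also \cite{Sy}. The next lemma is the argument used in \cite{GPS2} to pass from a hypersurface to its core.

\begin{lemm}\label{lem:attract}
\begin{enumerate}
\item If $K_1\supset K_2\supset\cdots$ are compact and each inclusion induces an equivalence, then so does $K_1\supset\bigcap K_j$.
\item If a contact flow $\eta^s$ maps a compact set $K$ into itself for $s\ge0$, then $K\supset\bigcap_s\eta^s(K)$ induces an equivalence.
\end{enumerate}
\end{lemm}

\begin{proof}
A compact Legendrian, or a compact family of them, that avoids $\bigcap K_j$ avoids some $K_j$. Hence objects and wrapped Floer groups for the intersection are the direct limits of those for the $K_j$. This proves (1).

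For (2), extend $\eta^s$ to a Hamiltonian isotopy. It induces an equivalence $\Fuk(W,K)\to\Fuk(W,\eta^sK)$. If $L$ avoids $K$, then $\eta^{s'}L$ avoids $\eta^sK$ for $0\le s'\le s$. The continuation isomorphisms therefore identify this equivalence with stop removal on cohomology. Now apply (1).
\end{proof}

\begin{defi}\label{def:stack}
A \emph{toric stack} is given by lattices $\hat N,N$, fans $\hat\Sigma,\Sigma$ in them, and a map $\beta:\hat N\to N$ with finite cokernel that carries $|\hat\Sigma|$ bijectively onto $|\Sigma|$, cone by cone. The stack $S$ is the quotient of the toric variety of $\hat\Sigma$ by the kernel of the induced map of tori. Put $N_\sigma=\beta(\hat N\cap\R\hat\sigma)$.

We call $S$ \emph{Gorenstein} if its reduced toric boundary $\partial S$ is Cartier. Equivalently, there is $h:|\Sigma|\to\R$ that is linear on cones, integral on each $N_\sigma$, and equal to $1$ on the generator of $N_\sigma$ for each ray $\sigma$.
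\end{defi}

This class contains all normal toric varieties and all toric orbifolds. Let $T=\Hom(N,U(1))$, so that $T^*T=T\times N_\R$. The FLTZ Legendrian is
\[
\partial\Lambda_S=\bigcup_{\sigma\ne0}N_\sigma^\perp\times(\sigma\setminus0)/\R_{>0}\subset S^*T .
\]

\begin{prop}[\cite{Ku,GPS3}]\label{prop:ccc}
For every toric stack there is an equivalence $\Fuk(T^*T,\partial\Lambda_S)\simeq\Coh(S)$. If $\pi:S'\to S$ is a proper birational toric morphism, then stop removal from $\partial\Lambda_{S'}$ to $\partial\Lambda_S$ corresponds to $\pi_*$.
\end{prop}

This is Kuwagaki's theorem, which allows singular $S$, combined with \cite[Thm.~1.1]{GPS3}. We normalize it so that inclusions of sheaf categories correspond to $\pi^!$. For smooth stacks this compatibility is the functoriality of \cite{FLTZ}, and for a toric resolution it is how the singular case is treated in \cite{Ku}. The general case follows by resolving $S$ and $S'$ compatibly, since $!$-pullback to a resolution is fully faithful.

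\section{Mirror A-model to a singular local toric Calabi--Yau}\label{sec:A}

\subsection{The limit $t\to\infty$}\label{sec:limit}

Choose a complete fan $\bar\Sigma\supset\Sigma$ with a strictly convex support function $\psi$, such that $h$ extends to a function linear on the cones of $\bar\Sigma$. To obtain one, write a multiple of $\partial S$ on the coarse space as a difference of two very ample invariant divisors, and normalize the closure in the product of the two projective spaces. After adding a linear function, $\psi>0$ away from $0$. Let $\bar A$ be $A$ together with a finite set of rational points outside $|\Sigma|$ that meets every cone of $\bar\Sigma\setminus\Sigma$. Then $\bar A$ meets every ray of $\bar\Sigma$. Working in a tropical region in order to drop the Fano condition is an idea of Abouzaid \cite{Ab}.

In this section we usually omit the subscript $t$. Write $z=e^{\rho+i\theta}$, $\theta_m=\langle\theta,m\rangle$ and $r_m=a_me^{-t\psi(m)}|z^m|$. Then
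\[
\varphi=\sum_{\bar A}r_m,\qquad f=x+iy=\sum_Ar_me^{i\theta_m},\qquad\lambda=-d\varphi\circ J=\sum_{\bar A}r_m\,d\theta_m .
\]
The K\"ahler metric is $\sum r_m|d\log z^m|^2$, and the Liouville field is $Z=\nabla\varphi$. The coordinates $\theta$ and $p=\sum r_mm$ identify $((\C^*)^n,\lambda)$ with $T^*T$. For large $t$ they identify the boundary of $V_t=\{\varphi\le1\}$ with $S^*T$. Its contact structure $\xi$ is the complex orthogonal of $Z$, and its Reeb field is $\Rb=JZ/|Z|^2$. Thus
\begin{equation}\label{eq:reeb}
\Rb f=i\,Zf/|Z|^2,\qquad \Rb y=Zx/|Z|^2 .
\end{equation}
Write $|df|_\xi$ for the norm of the restriction of $df$ to $\xi$.

For a nonzero cone $\sigma\in\bar\Sigma$, consider the functions $\varphi_\sigma=\sum_{\bar A\cap\sigma}a_m|z^m|$ and $f_\sigma=\sum_{A\cap\sigma}a_mz^m$ on $\Hom(N\cap\R\sigma,\C^*)$. Let $(\theta,[p])\in S^*T$ with $p\in\relint\sigma$. By strict convexity, at most one point of $\{\varphi_\sigma=1\}$ has argument $\theta$ and satisfies $\sum a_m|z^m|m\in\R_{>0}p$.

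\begin{lemm}\label{lem:limit}
That point exists. As $t\to\infty$, the functions $r_m$, $f$, $|Z|$, $Zf$ and $|df|_\xi$ on $S^*T$ converge uniformly. Their limits at $(\theta,[p])$ are the corresponding quantities for $(\varphi_\sigma,f_\sigma)$ at that point, with $r_m=0$ for $m\notin\sigma$. Moreover $|Z|$ has a positive lower bound on $\{\frac12\le\varphi\le1\}$, uniform for large $t$.
\end{lemm}

\begin{proof}
Take any sequence of points with $t\to\infty$ and $\frac12\le\varphi\le1$. Since $r_m\le1$, we can pass to a subsequence along which $\theta$ and the $r_m$ converge, and $\rho/t$ converges to a linear function $\rho_\infty\le\psi$. The set where $\rho_\infty=\psi$ is a cone $\sigma'\in\bar\Sigma$, and $r_m\to0$ for $m\notin\sigma'$. As $\psi$ is linear on $\sigma'$, the numbers $r_m/a_m$ with $m\in\sigma'$ are the values of a positive character. A limit of such vectors is a positive character on some face $\sigma$ of $\sigma'$, extended by zero. In particular $p$ converges to a nonzero point of $\relint\sigma$.

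Embed the tangent space isometrically in $\C^{\bar A}$ by $\zeta\mapsto(\sqrt{r_m}\langle\zeta,m\rangle)_m$, and let $\Pi$ be the orthogonal projection onto it. Put $\mathbf 1=(\sqrt{r_m})_m$. Let $\mathbf e$ have entries $\sqrt{r_m}e^{-i\theta_m}$ for $m\in A$, and $0$ otherwise. Then
\[
Z=\Pi\mathbf 1,\qquad Zf=\langle\Pi\mathbf 1,\Pi\mathbf e\rangle,\qquad |df|_\xi^2=|\Pi\mathbf e|^2-|Zf|^2/|Z|^2 .
\]
The image of a fixed complement of $\sigma^\perp$ converges to the tangent space for $\varphi_\sigma$. The image of $\sigma^\perp$ is always orthogonal to $\C^{\bar A\cap\sigma}$, which contains the limits of $\mathbf 1$ and $\mathbf e$. So $\Pi\mathbf 1$ and $\Pi\mathbf e$ converge to the corresponding vectors for $(\varphi_\sigma,f_\sigma)$. The first of these is nonzero, because the limit of $p$ is nonzero. This gives the lower bound.

When $\varphi=1$, all these limits depend only on the limit point in $S^*T$. Since the sequence was arbitrary, the convergence is uniform.
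\end{proof}

We allow $t=\infty$ to denote these limits. By the choice of $A$ and $\bar A$,
\begin{equation}\label{eq:max}
\{\Re f_\infty=1\}=\partial\Lambda_S .
\end{equation}

\subsection{A Weinstein hypersurface $F$ and its double}

For $0\le\vartheta\le\pi$ put
\[
f^\vartheta=\sum_Ar_me^{i(\theta_m-\vartheta h(m))},\qquad F^\vartheta=\partial V_t\cap(f^\vartheta)^{-1}[c,\infty),\qquad F=F^0 .
\]
Let $S'$ be the toric stack with fan $\Sigma$ and lattices $\{m\in N_\sigma:h(m)\text{ even}\}$. It is presented by the graph of $h/2$ in $\hat N\oplus\Z$. A character of $N_\sigma$ that is trivial on the even sublattice is $1$ or $(-1)^h$. Hence
\begin{equation}\label{eq:double}
\partial\Lambda_{S'}=\{\Re f_\infty=1\}\sqcup\{\Re f^\pi_\infty=1\}.
\end{equation}

\begin{lemm}\label{lem:c0}
There is $c_0<1$ such that the following hold for each $c\in[c_0,1)$ and all large $t$.
\begin{enumerate}
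\item[(a)] $Zx>0$ on $V_t\cap\{x\ge c_0\}$.
\item[(b)] $|df|_\xi$ has a positive lower bound on $\partial V_t\cap f^{-1}[c_0,c]$, independent of $t$.
\item[(c)] $F^\vartheta\cap F=\emptyset$ for $0<\vartheta\le\pi$, and $F^\vartheta$ leaves $F$ in the positive Reeb direction at $\vartheta=0$. The subsets $\{\Re f\ge c_0\}$ and $\{\Re f^\pi\ge c_0\}$ of $\partial V_t$ are disjoint.
\end{enumerate}
Statements \textup{(a)} and \textup{(b)} also hold for every $f^\vartheta$.
\end{lemm}

\begin{proof}
We have $|\mathbf e-\mathbf 1|^2\le2(\varphi-x)$, so $Zx\ge|Z|\bigl(|Z|-\sqrt{2(1-x)}\bigr)$ on $V_t$. Since $x\le\varphi$, Lemma~\ref{lem:limit} gives (a) for $c_0$ close to $1$. The same estimate holds for $f^\vartheta$ and for $t=\infty$.

For (b) it suffices to take $t=\infty$. Consider a point of $\{\varphi_\sigma=1\}$ where $f_\sigma$ is real and close to $1$, and $|df_\sigma|_\xi=0$. There $dx$ and $dy$ vanish on $\xi$, and $\Rb y>0$. So it is a critical point of $x$ on the smooth part of the semialgebraic set $\{\varphi_\sigma=1,\ y=0\}$. There are finitely many critical values. Increase $c_0$ past all those less than $1$, for all $\sigma$. Since $h$ is linear on $\sigma$, the function $f^\vartheta_\sigma$ is a translate of $f_\sigma$, so the same $c_0$ works for it.

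For (c), note that $-\partial_\vartheta\Im f^\vartheta=\sum_A r_mh(m)\cos(\theta_m-\vartheta h(m))$. This is at least $1$ on $\partial\Lambda_S$ when $t=\infty$ and $\vartheta=0$. So it is positive on $\{x\ge c_0\}$ for $\vartheta\le\vartheta_0$, provided $\vartheta_0$ and $1-c_0$ are small and $t$ is large. This handles $\vartheta\le\vartheta_0$. For $\vartheta\in[\vartheta_0,\pi]$, the sets $\{\Re f_\infty=1\}$ and $\{\Re f_\infty^\vartheta=1\}$ are disjoint, because $h(N_\sigma)=\Z$. By compactness it suffices to increase $c_0$ once more.
\end{proof}

\begin{prop}\label{prop:stop}
For large $t$, the $F^\vartheta$ are Liouville hypersurfaces, and $F$ is deformation equivalent to the Stein domain $H=f^{-1}(c)\cap V_t$. There are equivalences
\[
\Fuk(T^*T,F\sqcup F^\pi)\simeq\Fuk(T^*T,\partial\Lambda_{S'}),\qquad\Fuk(T^*T,F)\simeq\Fuk(T^*T,\partial\Lambda_S)
\]
that commute with stop removal. Moreover $\chi(F)=(-1)^{n-1}e(S)$.
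\end{prop}

\begin{proof}
The contact vector field with Hamiltonian $-y$ is $\eta=-y\Rb+(\nabla x)_\xi$. It satisfies
\begin{equation}\label{eq:eta}
\eta x=|df|_\xi^2-y\,\Rb x,\qquad \eta y=-y\,\Rb y,\qquad\iota_\eta d\lambda=dy-(\Rb y)\lambda .
\end{equation}
By (a) and \eqref{eq:reeb}, $F$ is transverse to $\Rb$, and its Liouville field is $-\eta/\Rb y$. By (b), this field points outward along $\partial F=\{f=c\}$. The same argument applies to $F^\vartheta$.

The characteristic foliation of $f^{-1}[c,\infty)\cap V_t$ is directed by $\nabla x$. By (a), both $x$ and $\varphi$ strictly increase along it. Following the leaves gives a diffeomorphism $H\to F$ that preserves $\lambda$ up to an exact form. Linear interpolation of the two Liouville forms gives the required deformation.

Now choose closed regions $B_j=\{\Re\ge c_j,\ |\Im|\le\delta_j\}\subset\C$, with $c=c_1<c_2<\cdots\to1$ and $\delta_j$ strictly decreasing to $0$. By (b) we can take $\delta_j$ so small that $|df|^2_\xi>|y\,\Rb x|$ over the left edge of $B_j$ at $t=\infty$. Put $K_t^j=f_t^{-1}(B_j)\subset S^*T$. By Lemma~\ref{lem:limit} and \eqref{eq:eta}, there are $t_1<t_2<\cdots$ such that the following hold for all $i\le j+3$:
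\begin{itemize}
\item for finite $t\ge t_j$, the field $\eta$ points into $K_t^i$, and $\eta x>0$ on $F\cap\{x\le c_{j+3}\}$;
\item for $t,t'\in[t_j,\infty]$, we have $K_{t'}^{i+1}\subset K_t^i$.
\end{itemize}
Here $t_1$ can be any sufficiently large number.

The flow of $\eta$ contracts $y$ exponentially. So the first property shows that $\bigcap_s\eta^s(K_t^i)$ is the core of $F$ for every $i\le j+3$. By Lemma~\ref{lem:attract}, the inclusions among these $K_t^i$, for fixed $t$, induce equivalences. For finite $t,t'\ge t_j$, consider
\[
K_t^j\supset K_{t'}^{j+1}\supset K_t^{j+2}\supset K_{t'}^{j+3}.
\]
Both composites of two consecutive inclusions induce equivalences. Hence all three inclusions do.

Thus the sets $K_{t_j}^j$ decrease, and each inclusion induces an equivalence. Since $K_\infty^{j+1}\subset K^j_{t_j}\subset K_\infty^{j-1}$, their intersection is $\partial\Lambda_S$, by \eqref{eq:max}. Lemma~\ref{lem:attract} now gives the second equivalence for $t=t_1$.

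Run the same argument for $f$ and $f^\pi$ simultaneously. The two families of sets are disjoint by (c), and \eqref{eq:double} gives the first equivalence. Every functor used is a stop removal, so the equivalences are compatible.

Finally, Lemma~\ref{lem:attract} also holds with \v Cech cohomology in place of the Fukaya category. So $\chi(F)=\chi(\partial\Lambda_S)$. Only the $n$-dimensional cones contribute to the latter, and they give $(-1)^{n-1}e(S)$.
\end{proof}

\subsection{The domain $U$ as a Liouville gluing}

This subsection is a version for Liouville pairs of Seidel's double suspension \cite{Se}. Let $(V,\lambda)$ be a Liouville domain. For $g:V\to\C$ put $[g]=\{\Re g,\Im g\}$, with the sign for which $[g]=|dg|^2$ when $g$ is holomorphic. Along $\partial V$, let $[g]_\xi$ be the same bracket computed in $\xi$. Call $g$ \emph{admissible} if $[g]>0$ on $g^{-1}(0)$ and $[g]_\xi>0$ on $g^{-1}(0)\cap\partial V$. A holomorphic function on a Stein domain is admissible exactly when $0$ is a regular value and its fiber is transverse to the boundary.

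Let $\lambda_0$ be the radial Liouville form on $\C^2$, let $\mu=|u|^2-|v|^2$, and put
\[
Y(V,g)=\{uv=g,\ |\mu|\le1\}\subset(V\times\C^2,\ \lambda+\varepsilon\lambda_0).
\]

\begin{lemm}\label{lem:conic}
If $g$ is admissible, then $Y(V,g)$ is a Liouville domain with corners for all small $\varepsilon>0$, uniformly in compact families.
\end{lemm}

\begin{proof}
We have $[g-uv]=[g]+\varepsilon^{-1}(|u|^2+|v|^2)$. On $\{uv=g\}$ we have $|u|^2+|v|^2\ge2|g|$, so this bracket is positive for small $\varepsilon$. Hence $\{uv=g\}$ is a symplectic submanifold.

The contact hyperplane of $\partial V\times\C^2$ is the symplectic direct sum of $\xi$ and $\{\zeta-\varepsilon\lambda_0(\zeta)\Rb:\zeta\in T\C^2\}$. On the second summand, the differential of $g-uv$ is $-d(uv)-\varepsilon(\Rb g)\lambda_0$. So the bracket in this hyperplane is
\[
[g]_\xi+\varepsilon^{-1}(|u|^2+|v|^2)(1+O(\varepsilon)),
\]
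which is again positive on $\{uv=g\}$. The face over $\partial V$ is therefore contact with its boundary orientation. Equivalently, the Liouville field points outward there.

The circle action $(e^{is}u,e^{-is}v)$ preserves the Liouville form, whose value on the generator is $\varepsilon\mu/2$. Hence $Z\mu=\mu$, and the Liouville field points outward along $|\mu|=1$.
\end{proof}

By Lemma~\ref{lem:c0}, $f-c$ is admissible on $V_t$. So $U=Y(V_t,f-c)$ is a Liouville domain with corners. It is Weinstein, because its Liouville field is the gradient of a K\"ahler potential.

\begin{prop}\label{prop:glue}
Let $W=T^*T$, and let $\mathbb D$ be the closed disk. The completion of $U$ is deformation equivalent to
\[
(W_F\times T^*S^1)\ \cup\ (\hat F\times T^*\mathbb D),
\]
glued along the common boundary, whose symplectic reduction is $\hat F\times T^*S^1$.
\end{prop}

\begin{proof}
Let $(V,F)$ be any Liouville pair, and let $s\le0$ be a defining function of $\partial V$. Consider functions $b:\partial V\to\C$ such that
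\[
b^{-1}[0,\infty)=F,\qquad\Rb\Im b>0\text{ on }F,\qquad[b]_\xi>0\text{ on }b^{-1}(0)=\partial F .
\]
They exist, also in families. Near $F$, take $\Im b$ to be the Reeb time from a slight enlargement of $F$, and $\Re b$ to cut out $F$ in that enlargement. The last condition then expresses the convexity of $\partial F$. Any two such functions are homotopic through such functions: interpolate linearly near $F$, and use the contractibility of $\C\setminus[0,\infty)$ elsewhere.

Extend $b$ to a function $g$ on $V$. As $K\to\infty$, the zeros of $g+Ks$ approach $F$. Also
\[
[g+Ks]=[g]+K\{s,\Im g\},
\]
and along $F$ the bracket $\{s,\Im g\}$ is a positive multiple of $\Rb\Im b$. So $g+Ks$ is admissible for $K\gg0$. By Lemma~\ref{lem:conic}, the deformation class of $Y(V,g+Ks)$ depends only on that of the pair $(V,F)$. Suppose in addition that
\begin{equation}\label{eq:star}
[g]>0\quad\text{and}\quad\{s,\Im g\}>0\quad\text{on }g^{-1}[0,\infty).
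\end{equation}
Then $g+Ks$ is admissible for every $K\ge0$, so $Y(V,g)$ itself lies in this class.

For $g=f-c$ and $s=\varphi-1$ we have $\{s,\Im g\}=Zx$, and \eqref{eq:star} follows from Lemma~\ref{lem:c0}(a). We may therefore compute $U$ from any model of the pair that satisfies \eqref{eq:star}.

By the correspondence between pairs and sectors \cite[\S2]{GPS1}, we can deform so that $W=W_F\cup(\hat F\times\C_{\Re\ge0})$. Near the second piece, the Liouville form is $\lambda_F$ plus the radial form in the coordinate $\zeta$, and $F$ lies at $\zeta=+\infty$. Choose $V$ to be defined there by $s=k+|\zeta|^2-4$. Here $k\ge0$ is exhausting on $\hat F$, vanishes near the core, and strictly increases along the Liouville flow where it is positive. Choose $g_0(\zeta)$ equal to $\zeta-1$ near $[1,\infty)$, equal to $-1$ near $\Re\zeta=0$, and with $g_0^{-1}[0,\infty)=[1,\infty)$. Let $g=g_0(\zeta)$ on the second piece and $g=-1$ on $W_F$. Then \eqref{eq:star} holds.

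Over $W_F$, the completion of $Y(V,g)$ is the product with $\{uv=-1\}\cong T^*S^1$. Over the second piece, it is the product of $\hat F$ with the completion of $\{uv=g_0(\zeta)\}$. Deforming $g_0$ to $\zeta-1$ identifies this last sector with that of the Lefschetz fibration $uv:\C^2\to\C$. Its pair is $\C^2$ with a ribbon of the standard Legendrian unknot, so the sector is $T^*\mathbb D$.
\end{proof}

\subsection{Descent for $\Fuk(U)$}

We grade $U$ by the volume form $d\log z\wedge d\log u$ and use the trivial background class. This volume form is the residue of the product volume form on $V\times\C^2$. So the grading persists through the deformations above, and it is a product on each piece.

The collar of $T^*\mathbb D$ sends a cotangent fiber to a cotangent fiber, and so gives an augmentation $\C[\sm^{\pm1}]\to\C$ of the wrapped Floer cohomology of a fiber of $T^*S^1$. We scale $\sm$ so that $\sm\mapsto1$. By Propositions~\ref{prop:gps} and~\ref{prop:glue}, $\Fuk(U)$ is the pushout of
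\begin{equation}\label{eq:A}
\Fuk(T^*T,F)\otimes\C[\sm^{\pm1}]\xleftarrow{\ j_F\ }\Fuk(F)\otimes\C[\sm^{\pm1}]\xrightarrow{\ \sm\mapsto1\ }\Fuk(F).
\end{equation}

\section{The canonical bundle as push-out}\label{sec:B}

The following pushout is the one in \cite{GL,FSZ}, where it is obtained from a blow-up. We give a direct proof that makes no assumption on the singularities.

\begin{prop}\label{prop:B}
Let $i:\partial S\to S$ be the inclusion. Then $\Coh(\cX^\circ)$ is the pushout of
\begin{equation}\label{eq:B}
\Coh(S)\otimes\C[\sm^{\pm1}]\xleftarrow{\ i_*\ }\Coh(\partial S)\otimes\C[\sm^{\pm1}]\xrightarrow{\ \sm\mapsto1\ }\Coh(\partial S).
\end{equation}
\end{prop}

\begin{proof}
After passing to ind-completions and right adjoints, the pushout becomes a fiber product. An object of it consists of $E\in\IndCoh(S)$, an automorphism $\sm$ of $E$, and a null-homotopy of $i^!(\sm-1)$. There is a fiber sequence
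\[
i_*i^!E\longrightarrow E\xrightarrow{\ \mathsf s\ }E(\partial S),
\]
where $\mathsf s$ is the canonical section. By adjunction, a null-homotopy of $i^!(\sm-1)$ is the same as a map $\phi:E(\partial S)\to E$ with a homotopy $\phi\mathsf s\simeq\sm-1$. The same reasoning applies to diagrams of objects. So the fiber product is the category of pairs $(E,\phi)$ for which $1+\phi\mathsf s$ is invertible.

The morphism $K_S=\operatorname{Spec}_S\bigoplus_{j\ge0}\cO(j\partial S)\to S$ is smooth and affine. Hence the category of all pairs $(E,\phi)$ is
\[
\operatorname{QCoh}(K_S)\otimes_{\operatorname{QCoh}(S)}\IndCoh(S)\simeq\IndCoh(K_S),
\]
by \cite[\S4.5]{Ga} and \'etale descent. The function $w$ acts by $\phi\mathsf s$. So the fiber product is $\IndCoh(\cX^\circ)$. Now take compact objects, which are the coherent complexes by \cite{DG}.
\end{proof}

\section{Categorical equivalences}\label{sec:eq}

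\subsection{The domain $U$}

For smooth $S$ the next lemma is due to Gammage--Shende \cite{GS}. We obtain it from the fact that doubling the stop is mirror to taking a square root of the boundary.

\begin{lemm}\label{lem:match}
There are equivalences $\Fuk(T^*T,F)\simeq\Coh(S)$ and $\Fuk(F)\simeq\Coh(\partial S)$ under which $j_F$ becomes $i_*$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:c0}(c), $F^\pi$ is isotopic to a small positive pushoff of $F$ in the complement of $F$. Propositions~\ref{prop:stop} and~\ref{prop:ccc} therefore identify $q_+$ with $\pi_*:\Coh(S')\to\Coh(S)$.

On each chart, $S'$ is obtained by adjoining a square root of the character $h$, which is the equation of $\partial S$. So $S'$ is the square root stack of $(S,\partial S)$. Let $\cM$ be the tautological root of $\cO(\partial S)$, let $i':\partial S'\to S'$ be the zero locus of its tautological section, and let $\pi':\partial S'\to\partial S$ be the projection. The semiorthogonal decomposition of a root stack holds for coherent sheaves with no smoothness assumption \cite{BS}. It shows that
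\[
\Psi(E)=i'_*\pi'^*E\otimes\cM^{-1}
\]
is an equivalence $\Coh(\partial S)\simeq\ker\pi_*$. Moreover $\pi_*(-\otimes\cM)\dashv\pi^*\dashv\pi_*$.

By Proposition~\ref{prop:gps}(3), $\Fuk(F)\simeq\ker\pi_*$ and $q_-=\pi_*(-\otimes\cM)$. Thus $j_F$ becomes $\pi_*i'_*\pi'^*=i_*$.
\end{proof}

Lemma~\ref{lem:match} identifies the diagram \eqref{eq:A} with \eqref{eq:B}. With Proposition~\ref{prop:B}, this proves Theorem~\ref{thm:main}.

\subsection{The whole conic bundle}

Now let $S$ be Fano and $A\subset\{h=1\}$. If $S$ is proper, put $\bar A=A$. Otherwise put $\bar A=A\cup\{m_0\}$, where $-m_0$ is a small rational vector in the interior of $|\Sigma|$. Let $\bar\Sigma$ be the face fan of $\bar P=\operatorname{conv}\bar A$, and let $\psi=h$ be its gauge function.

From here on $f=\sum_Aa_mz^m$ and $\varphi=\sum_{\bar A}a_m|z^m|$, so that $f_t=e^{-t}f$ and $\varphi_t=e^{-t}\varphi$. After rescaling $u$ and $v$, the domain $U$ lies in $\{uv=f-R\}$ over $\{\varphi\le R/c\}$, where $R=ce^t$.

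Below, $Q$ ranges over the facets of $P$ not containing $0$. We write $f_Q$ for the part of $f$ supported on $Q$, $N_Q$ for the lattice of the cone over $Q$, and $h_Q$ for the linear function equal to $1$ on $Q$. Then $h_Q\le1$ on $\bar P$, with equality only on $Q$.

The maps $Df$ and $Df_Q$ have positive definite Jacobian on $\R_{>0}^n$, so they are dominant. For generic $q\in N_\C$, the equation $Df_Q(z_0)=q$ has $\deg Df_Q$ nondegenerate solutions, and $N_Q^\perp$ acts freely on them. Since $\tau^{-1}Df(\tau^{h_Q}z_0)\to Df_Q(z_0)$ as $\tau\to\infty$, each of them gives a branch of solutions
\begin{equation}\label{eq:branch}
z=\tau^{h_Q}(z_0+o(1))\qquad\text{of}\qquad Df(z)=\tau q .
\end{equation}
Therefore
\begin{equation}\label{eq:deg}
\deg Df\ \ge\ \sum_Q\deg Df_Q\ \ge\ e(S).
\end{equation}

Let $\Gamma\to\bP(N_\C\oplus\C)$ be the normalization in the function field of $(\C^*)^n$, taken with respect to $Df$. It is finite, and $Df$ factors through it. For a prime divisor $E\subset\Gamma$, define $\rho_E$ by $\langle\rho_E,m\rangle=-\operatorname{ord}_E(z^m)$. Call $E$ \emph{finite} if it does not lie over the hyperplane at infinity. The next observation also underlies Horn uniformization \cite{Ka,Hu2}.

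\begin{lemm}\label{lem:res}
If $E$ is finite, then the linear form $\rho_E$ vanishes on the image of $E$.
\end{lemm}

\begin{proof}
The form $df=\langle d\log z,Df\rangle$ has at most a logarithmic pole along $E$, with residue $-\langle\rho_E,Df\rangle|_E$. The differential of a rational function never has a simple pole.
\end{proof}

\begin{prop}\label{prop:nocrit}
Suppose $\deg Df=e(S)$, and fix $c<1$. For $R\gg0$, the restriction of $\varphi$ to $f^{-1}(R)$ has no critical value in $[R/c,\infty)$.
\end{prop}

\begin{proof}
Suppose not. Curve selection gives a semialgebraic arc $z(\tau)$ of such critical points, parametrized by $\tau=\varphi\to\infty$, along which $R=f\to\infty$ and $R\le c\tau$. Its Puiseux expansion gives $\tau\,d\log z/d\tau\to\rho$ and $R\asymp\tau^\gamma$, for a rational linear function $\rho$ and some $0<\gamma\le1$.

Put $D\varphi=\sum a_m|z^m|m$. By Lemma~\ref{lem:limit}, $D\varphi/\varphi$ converges to a point $p$ in the relative interior of a proper face $Q'$ of $\bar P$. Moreover $a_m|z^m|/\varphi\to r_m(p)$, where the $r_m$ now denote the continuous limit functions of that lemma. We have $p=\sum r_m(p)m$ and $\rho=1$ on $Q'$.

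At a critical point, $Df$ is a complex multiple of $D\varphi$. The identity $\tau\,dR/d\tau=\langle\tau\,d\log z/d\tau,Df\rangle$ then shows that $Df/R\to\gamma p$. So the arc converges to a point $o\in\Gamma$ over the point $[p]$ at infinity. Choose a real linear form $\ell$ with $\ell(p)=1$, and put $\mathsf E=\prod_{m\in\bar A\cap Q'}(r_m(p)/a_m)^{r_m(p)}$. Along the arc,
\begin{equation}\label{eq:first}
\lim\frac{|z^p|}{|\ell(Df)|}=\mathsf E\,\lim\frac{\varphi}{\gamma R}\ \ge\ \frac{\mathsf E}{c}.
\end{equation}

We now compute this limit in a second way. By equality in \eqref{eq:deg}, the branches \eqref{eq:branch} are all the branches, and for each $Q$ the solutions $z_0$ form a single $N_Q^\perp$-orbit. So each divisor $E$ at infinity belongs to a facet $Q$, and $\rho_E=e_Eh_Q$, where $e_E$ is the ramification index.

Let $Q''\subset Q'$ be the rational polytope cut out by the equations $\rho_E=0$, for all finite $E$ through $o$. By Lemma~\ref{lem:res}, it contains $p$. Let $m$ be a vertex of $Q''$, and choose $k>0$ with $km\in N$. The rational function $z^{km}/\ell(Df)^k$ has order $0$ along the finite divisors through $o$. Along a divisor at infinity it has order $ke_E(1-h_Q(m))\ge0$. Since $\Gamma$ is normal, it is regular at $o$. Along the arc its modulus is comparable to $(\varphi/R)^k\ge1$, so it is a unit at $o$.

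Write $p$ as a convex combination of these vertices. It follows that $|z^p|/|\ell(Df)|$ extends continuously to a neighborhood of $o$. It also follows that $p\in Q$ for the facet $Q$ of any divisor $E$ at infinity through $o$.

Fix such an $E$. It is irreducible and finite over the hyperplane at infinity, which is normal, so this map is open. Take generic real points $q\in\relint Q$ tending to $p$, and points of $E$ over them tending to $o$. For such $q$, the equation $Df_Q(z_0)=q$ has the positive solution given by $a_mz_0^m=r_m(q)$. Every other solution has the same absolute value. So at the chosen points of $E$ our function equals
\[
|\ell(q)|^{-1}\prod_{m\in\bar A\cap Q'}(r_m(q)/a_m)^{r_m(p)} .
\]
This tends to $\mathsf E$, which contradicts \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
The inequality is \eqref{eq:deg}. Over the complement of finitely many values of $R$, the conic bundles have a simultaneous normal crossings compactification, so they are Liouville deformation equivalent. We may therefore take $R\gg0$.

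(1)$\Rightarrow$(3). By Proposition~\ref{prop:nocrit}, $f-R$ is admissible on $\{\varphi\le C\}$ for every $C\ge R/c$. Consider the pairs $(C,\varepsilon)$, with $C\ge R/c$, for which $\varphi+\frac\varepsilon4(|u|^2+|v|^2)$ has a critical point on $\cY$ over $\{\varphi=C\}$. Critical points satisfy $\mu=0$. So by Lemma~\ref{lem:conic}, $\varepsilon$ is bounded away from $0$ on this set when $C$ is bounded. The set is semialgebraic, so it satisfies $\varepsilon\ge\varepsilon_0C^{-k}$ for some $\varepsilon_0,k>0$.

Choose a convex function $\kappa$ that is the identity up to $R/c$ and a polynomial of degree greater than $k+1$ near infinity. For small $\varepsilon$, the exhausting strictly plurisubharmonic function $\kappa(\varphi)+\frac\varepsilon4(|u|^2+|v|^2)$ has all its critical points in $U$. So its Liouville manifold is the completion of $U$.

This is the standard structure on the affine variety. Indeed, two exhausting functions that are semialgebraic at infinity both increase eventually along any unbounded semialgebraic arc. By curve selection, the critical points of their convex combinations stay in a compact set.

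(3)$\Rightarrow$(2) is clear.

(2)$\Rightarrow$(1). The Euler characteristic of a conic bundle is that of its discriminant. So $\chi(U)=(-1)^{n-1}e(S)$ by Proposition~\ref{prop:stop}, and $\chi(\cY)=\chi(f^{-1}(R))$.

By \cite{Hu1}, $(-1)^{n-1}\chi(f^{-1}(R))$ is the number of critical points of $z^q$ on $f^{-1}(R)$ for generic $q$. This is the degree of $f$ on the curve $\{Df=\tau q,\ \tau\ne0\}$. On the closure of this curve in the torus we have $df=\tau\langle d\log z,q\rangle$. For very general $q$, the second factor has a simple pole at every puncture. So $f$ and $\tau$ have the same polar divisor, and the degree of $f$ is $\deg Df$.

The last assertion follows from (3) and Theorem~\ref{thm:main}.
\end{proof}

\section{Growth and complete intersections}\label{sec:growth}

McLean \cite{Mc1,Mc2} used the polynomial growth of Floer theory on affine varieties to show that cotangent bundles of rationally hyperbolic manifolds are not affine. Categorical versions of such growth invariants are studied in \cite{CK}. We apply this idea to the analogous dichotomy in local algebra.

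\subsection{The obstruction}

\begin{prop}\label{prop:GK}
Let $W$ be a smooth affine variety of dimension $d$, with any grading and orientation data, and let $E\in\Fuk(W)$. Given finitely many elements of $H^*\Hom(E,E)$, their products of length at most $r$ span a space of dimension $O(r^d)$.
\end{prop}

\begin{proof}
We use McLean's normal form near a normal crossings compactification \cite{Mc1}; see also \cite[\S2]{GP}. After Liouville deformation, it gives a contact form on $\partial_\infty W$ with the following property. The manifold is covered by finitely many compact invariant sets. Near each of them there is a torus action, and the Reeb field is a combination of its generators with smooth invariant coefficients. Hence the derivative of the Reeb flow $\phi^r$ is $O(r)$. We also write $\phi^r$ for the flow of a Hamiltonian $\mathsf H$ of slope one.

Let $L,L'$ be Lagrangians. We claim that
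\begin{equation}\label{eq:rank}
\operatorname{rank}\bigl(HF(L,L';r\mathsf H)\to HF(L,L';(r+1)\mathsf H)\bigr)=O(r^d).
\end{equation}
We may assume that $L$ and $L'$ are transverse and disjoint at infinity. The immersion $\partial_\infty L\times[0,r+1]\to\partial_\infty W$ given by the flow has volume $O(r^d)$. Choose a small ball of perturbations $L'_b$ whose boundaries map submersively to $\partial_\infty W$. By the Crofton inequality, used as in \cite{CGG}, the average number of Reeb chords of length at most $r+1$ from $\partial_\infty L$ to $\partial_\infty L'_b$ is $O(r^d)$. So for each $r$ there is a generic $b$ for which $HF(L,L'_b;(r+\frac12)\mathsf H)$ has $O(r^d)$ generators.

If the ball is small, the negative isotopy from $\phi^{1/2}L'$ to $\phi^{-1/2}L'$ can be perturbed to pass through $L'_b$. The map in \eqref{eq:rank} then factors through this group, which proves the claim.

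Next use the Abouzaid--Seidel model \cite{AS}, which agrees with that of \cite[\S2]{GPS2}. Its morphism complexes are the telescopes $\bigoplus_{j\ge1}CF(L,L';j\mathsf H)[\mathsf q]$. Give the $j$th summand weight $j$, and give $\mathsf q$ weight $1$. The $A_\infty$-operations do not increase the total weight. The subcomplex $\cF_r$ of weight at most $r$ computes $HF(L,L';r\mathsf H)$.

Call a filtered complex \emph{tame} if, for some $k$, the rank of $H^*\cF_r\to H^*\cF_{r+k}$ is $O(r^d)$. The morphism complexes are tame by \eqref{eq:rank}. Tameness is preserved by shifting the filtration. It is also preserved by filtered extensions, by the long exact sequence, with the two values of $k$ added.

The object $E$ is a summand of a twisted complex, so we may assume that it is one. Let its terms be $L_1,\dots,L_l$. Its differential has components from $L_i$ to $L_j$ only for $i<j$, and they have weight at most some $k$. Filter $\Hom(E,E)$ by
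\[
\cF_r=\bigoplus_{i,j}\cF_{r+k(j-i)}\Hom(L_i,L_j).
\]
The twisting differential lies in $\cF_0$, so the twisted operations respect this filtration. The resulting complex is an iterated extension of tame complexes, hence tame. If the given elements come from $\cF_{r_0}$, then their products of length at most $r$ come from $H^*\cF_{rr_0}$. The image of this group has dimension $O(r^d)$.
\end{proof}

\begin{prop}\label{prop:ci}
Let $\mathcal Z$ be a separated Deligne--Mumford stack of finite type over $\C$. If $\Coh(\mathcal Z)$ embeds fully faithfully in $\Fuk(W)$ for a smooth affine variety $W$, then $\mathcal Z$ is lci.
\end{prop}

\begin{proof}
Let $E$ be the pushforward of $\C$ along a point $\operatorname{Spec}\C\to\mathcal Z$, and let $\cO$ be the complete local ring there. Then $\Ext^*(E,E)$ is the crossed product of $\Ext^*_\cO(\C,\C)$ with the stabilizer group.

The algebra $\Ext^*_\cO(\C,\C)$ is the enveloping algebra of the homotopy Lie algebra $\pi^*(\cO)$ \cite[\S10.2]{Av}. If $\cO$ is not a complete intersection, then $\pi^j(\cO)\ne0$ for every $j\ge1$ \cite{Ha}. Choose $d+1$ linearly independent elements of even degree, where $d=\dim W$. By the Poincar\'e--Birkhoff--Witt theorem, their ordered monomials of length at most $r$ are linearly independent. There are $\binom{r+d+1}{d+1}$ of them, which contradicts Proposition~\ref{prop:GK}.
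\end{proof}

Since $\cX^\circ\to S$ is smooth and surjective, this proves the first half of Theorem~\ref{thm:lci}.

\subsection{The converse}

Nakajima's theorem \cite{Na,DHZ} says that an affine toric variety with no torus factor is lci if and only if its cone is the cone over a Nakajima polytope at height one.

To such a polytope $Q$ we attach a polynomial $f_Q$, supported on $Q$ at height one. For a point, take the corresponding monomial. Suppose that $Q^+$ is obtained from $Q$ by \eqref{eq:nak}, and that $f_Q=\sum a_mz^m$. View $\ell$ as a linear function on the cone, and put
\[
f_{Q^+}(z,\zeta)=\sum a_mz^m(1+\zeta)^{\ell(m)}=f_Q\bigl((1+\zeta)^\ell z\bigr).
\]
The equation $Df_{Q^+}=(q,s)$ reads
\[
Df_Q\bigl((1+\zeta)^\ell z\bigr)=q,\qquad \ell(q)\,\frac{\zeta}{1+\zeta}=s .
\]
By induction, $Df_Q$ is birational. The coefficients of $f_Q$ are positive, and equal to $1$ at the vertices.

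\begin{lemm}\label{lem:span}
Let $f$ have positive coefficients, and let its support $A$ lie at height one and span an $n$-dimensional cone $\sigma$. If $Df$ is birational, then $A\cap\sigma'$ generates $N\cap\R\sigma'$ for every face $\sigma'$ of $\sigma$.
\end{lemm}

\begin{proof}
View each $z^m$ as a rational function on $N_\C$. The map $Df$ is \'etale along $\R_{>0}^n$ and sends it onto the interior of $\sigma$. So $z^m$ is a unit near that interior. By Lemma~\ref{lem:res}, its zeros and poles lie on hyperplanes $\rho_E^\perp$, with order $-\langle\rho_E,m\rangle$.

These hyperplanes miss the interior of $\sigma$. So any of them that meets $\relint\sigma'$ contains $\sigma'$. Hence, for $m\in N\cap\R\sigma'$, the function $z^m$ is a unit at the point $p=\sum_{m'\in A\cap\sigma'}a_{m'}m'$.

Let $\rho\in\sigma^\vee$ cut out $\sigma'$, and let $\theta\in T$ be trivial on $A\cap\sigma'$. As $\tau\to\infty$, both $Df(\tau^{-\rho})$ and $Df(\theta\tau^{-\rho})$ tend to $p$. The values of $z^m$ at these two points are $1$ and $\theta(m)$. Hence $\theta(m)=1$.
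\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:lci}]
If $S$ is affine with polytope $Q$, take $f=f_Q$. By Lemma~\ref{lem:span}, Theorem~\ref{thm:whole} applies, and $\deg Df=1=e(S)$.

Let $S$ be compact Fano with isolated lci singularities. The facets of $P$ are Nakajima polytopes, and the smaller faces are unimodular simplices. So the polynomials $f_Q$ agree on common faces and define a polynomial $f$ supported on $\partial P$. It suffices to show that, for generic $q$, every branch $z=\tau^\rho(z_0+o(1))$ of $Df=\tau q$ is of the form \eqref{eq:branch}.

Let $Q$ be the face of $P$ where $\rho$ is maximal. If $Q$ is not a facet, then $Df_Q(z_0)\ne0$. This forces $q$ to lie in the span of $Q$, which is impossible for generic $q$. So $Q$ is a facet, and $\rho$ is a positive multiple of $h_Q$.

Since $h_Q$ is integral, we have $h_Q\le0$ on $A\setminus Q$, and these monomials stay bounded. Thus $f=\langle h_Q,Df\rangle+O(1)=\tau h_Q(q)+O(1)$. On the other hand, $df/d\tau=\langle\rho,q\rangle+o(1)$. So $\rho=h_Q$, and then $Df_Q(z_0)=q$.
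\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ml}]
For a Laurent polynomial $g$ in $z_1,\dots,z_{n-1}$, put $f=z_ng$. The map $(z_i\partial_i\log g)_i$ is birational if and only if $Df$ is. The polynomials $f_Q$ therefore show that Nakajima polytopes have rational linear precision.

Conversely, suppose that $g$ has positive coefficients and $Df$ is birational. Let $S$ be the affine toric variety of the cone over the Newton polytope $Q$ of $g$. By Lemma~\ref{lem:span} and Theorem~\ref{thm:whole}, $\Coh(\cX^\circ)$ is the wrapped Fukaya category of the smooth affine variety $\{uv=z_ng-R\}$. So $S$ is lci by Proposition~\ref{prop:ci}, and $Q$ is a Nakajima polytope by Nakajima's theorem.
\end{proof}

\subsection{Examples}

\begin{exam}
For the polynomial defining $\cY_a$, eliminating $z_2$ from $Df=q$ gives
\[
q_1\frac{z_1^2+az_1+1}{z_1^2-1}-\frac{z_1^2-1}{q_1z_1}=q_2 .
\]
For $a\ge0$, the degree is $3$ if $a=2$ and $4$ otherwise. Since $e(\bP(1,1,2))=4$ and $e(S_0)=3$, this proves \eqref{eq:intro}. For every other $a>0$, the domain $U\subset\cY_a$ is still mirror to $K_{S_0}^\circ$, but its completion is not $\cY_a$.
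\end{exam}

\begin{exam}
The variety $S=\bP(1,1,1,3)$ is a Gorenstein Fano threefold. Its singular point, of type $\frac13(1,1,1)$, is not lci. So $\Coh(\cX^\circ)$ is the wrapped Fukaya category of a Weinstein domain in the Hori--Vafa conic bundle, but of no smooth affine variety.
\end{exam}

\begin{exam}\label{ex:gap}
Let $P$ have vertices $(\pm1,0,1)$, $(0,1,0)$, $(0,-1,1)$ and $(0,0,-1)$. The corresponding Fano threefold has a curve of $A_1$ singularities and is otherwise smooth. So it is lci, and $e(S)=6$.

By \eqref{eq:deg}, the equality $\deg Df=6$ would force a double root on the long edge of $P$. After rescaling $z_1$,
\[
f=a_0z_3(z_1^{-1}+2+z_1)+a_1z_2+a_2z_3z_2^{-1}+a_3z_3^{-1}.
\]
Counted with multiplicity, $Df$ has three isolated zeros with $z_1=-1$ and four with $z_1=1$. Hence $\deg Df\ge7$ for every choice of coefficients.
\end{exam}

\end{document}
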